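\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gz}{\mathfrak z}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title{Invariant chiral differential operators for generically free actions}
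\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset GL(V)$ be a connected reductive group which acts generically freely on $V$, and let $\cS(V)$ be the $\beta\gamma$-system. We prove that the algebra $\cS(V)^{\g[t]}$ of invariant chiral differential operators is strongly finitely generated, and that it forms a Howe pair with the affine vertex algebra of $\g$. It is simple exactly when each simple factor of $\g$ is simply laced and acts on $V$ with Dynkin index $h^\vee+1$. The results apply to all diagonal actions and, for each simple Lie algebra, to all but finitely many representations without trivial summands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a finite-dimensional complex representation of a reductive group $G$. The ring $\cD(V)^G$ of invariant differential operators is finitely generated, because its associated graded ring is $\C[V\oplus V^*]^G$ and Hilbert's theorem applies. Hilbert's argument needs a projection onto the invariants and the ascending chain condition in the ambient ring. For the vertex algebra which corresponds to $\cD(V)^G$, neither is available in general. We will prove a finiteness theorem for this vertex algebra by establishing a chain condition in its dual.

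\subsection{The commutant problem for $\cS(V)$}
A Lie subalgebra $\g\subset\mathfrak{gl}(V)$ determines a homomorphism from the universal affine vertex algebra $\cO(\g,B)$ to the $\beta\gamma$-system $\cS(V)$, where $B(\xi,\eta)=-\Tr(\xi\eta)$. Call its image $\Theta$. The algebra of \emph{invariant chiral differential operators} is
$$\cS(V)^{\Theta_+}=\Com(\Theta,\cS(V))=\cS(V)^{\g[t]}.$$
The following problems are among those raised by Linshaw in \cite{L1}.

\begin{question} For which $\g$ and $V$ does $\cS(V)^{\Theta_+}$ have a finite generating set?\end{question}
\begin{question} For which $\g$ and $V$ is $\Theta$ the commutant of $\cS(V)^{\Theta_+}$, so that the two algebras are a Howe pair?\end{question}
\begin{question} For which $\g$ and $V$ is $\cS(V)^{\Theta_+}$ simple?\end{question}

The main result of \cite{L1} gives all three properties for abelian $\g$ acting diagonally. Its proof uses the $\mathcal W_3$ algebra at $c=-2$. It starts from an orthonormal basis of $\g$, and so presupposes that $B$ is nondegenerate. For tori, finite generation was improved to strong finite generation in \cite{L2}.

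For nonabelian $\g$, progress has been made one family at a time. Lian and Linshaw \cite{LL} obtained a Howe pair from the adjoint representation of $\mathfrak{sl}_2$. Linshaw, Schwarz and Song \cite{LSS} used arc spaces to treat sums of standard representations of classical groups, in cases where $(V\oplus V^*)/\!\!/G$ is smooth or a complete intersection. They also stated the expectation that strong finite generation holds much more generally. Linshaw and Song \cite{LS} then found strong generators for any number of copies of the standard representation of $\mathfrak{sl}_m$, $\mathfrak{gl}_m$ and $\mathfrak{sp}_{2m}$. For the affine vertex algebras which occur in the case of $\mathfrak{sl}_2$, see \cite{AKMPP}.

The arc space method meets two obstacles, both explained in \cite{LSS}. The ring of invariant functions on arcs need not be finitely generated as a differential algebra, and its elements need not lift to $\cS(V)^{\Theta_+}$. The second obstacle already excludes $\mathfrak{so}_m$ acting on $m/2$ or more copies of $\C^m$ \cite{LS}.

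There are general finiteness theorems in neighboring settings. They concern the orbifolds $\cS(V)^G$ \cite{L2}, affine cosets at generic level \cite{CL}, and finite group orbifolds of simple vertex algebras \cite{R}. In our problem the level is a fixed negative integer, the affine algebra need not act semisimply, and the commutant is usually not simple. Finally, Arakawa, Dai and Song \cite{ADS} have used localization to the free locus to prove simplicity for a class of BRST reductions of $\beta\gamma bc$-systems. This is a different construction, which requires anomaly cancellation.

\subsection{The main result}
Let $G\subset GL(V)$ be the smallest algebraic subgroup whose Lie algebra contains $\g$. It is connected. We say that $G$ acts \emph{generically freely} if the vectors in some dense open subset of $V$ have trivial stabilizer in $G$. For a simple ideal $\g_i$ of $\g$, let $h_i^\vee$ be its dual Coxeter number and let $k_i$ be the Dynkin index of $V$. Thus $k_i$ is the integer such that $\Tr(\xi\eta)=k_i(\xi,\eta)$ on $\g_i$, where long roots have square length $2$.

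\begin{theorem}\label{main}
Suppose that $G$ is reductive and acts generically freely on $V$.
\begin{enumerate}
\item $\cS(V)^{\Theta_+}$ is strongly finitely generated.
\item $\Com(\cS(V)^{\Theta_+},\cS(V))=\Theta$, and $\Theta\cong\cO(\g,B)$.
\item $\cS(V)^{\Theta_+}$ is simple if and only if $B$ is nondegenerate on the center of $\g$, and every simple ideal $\g_i$ is simply laced and satisfies $k_i=h_i^\vee+1$.
\end{enumerate}
\end{theorem}

If $\g$ is diagonal then $G$ is a torus and the hypothesis is automatic. So Theorem \ref{main} contains the three assertions of \cite{L1} recalled above, and shows that nondegeneracy of $B$ is necessary for simplicity. If $\g$ is any simple Lie algebra, the hypothesis holds for all but finitely many $V$ with $V^{\g}=0$ (Lemma \ref{large}). It also holds for $\mathfrak{so}_m$ acting on $m-1$ or more copies of $\C^m$, and for two or more copies of the adjoint representation of any semisimple Lie algebra. The critical level is allowed. As an instance of (3), for $\mathfrak{sl}_m$ or $\mathfrak{gl}_m$ acting on $l\geq m\geq2$ copies of $\C^m$, the commutant is simple precisely when $l=m+1$.

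The theorem does not cover actions with nontrivial generic stabilizer, such as a single copy of the adjoint representation. Also, our proof of (1) gives no bound on the weights of the generators.

Here is the idea of that proof. After a small enlargement of the commutant, its dual is a space of coinvariants of $\cS(V)$, in which every nonzero submodule contains the vacuum. We expand the coinvariants around a distant point of $V\oplus V^*$. The expansion does not kill the vacuum, so it is injective. It turns ideals of Zhu's $C_2$-algebra into systems of linear differential equations. To leading order these systems involve only finitely many variables, and we conclude from the Noetherian property of a Weyl algebra.

Expansion around a generic point is familiar from the free field realizations of \cite{BMR}, and passage to a free field limit is the method of \cite{CL}. Pairing a function of the $\gamma$'s with a function of the $\beta$'s, as we do with $f$ and $f^*$ below, is also central to \cite{ADS}. Part (3) is proved by reduction to known theorems on chiral differential operators on groups \cite{AG,GMS} and on vacuum modules \cite{GK}.

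\section{Generically free representations}

Except in Lemma \ref{large}, we assume from now on the hypothesis of Theorem \ref{main}. Let $n=\dim V$ and $G'=[G,G]$. The Lie algebra of $G'$ is $\g'=[\g,\g]$, and
$$\tilde\g:=\operatorname{Lie}G=\g'\oplus\gz,\qquad \g=\g'\oplus\ga,$$
where $\gz$ is the center of $\tilde\g$ and $\ga\subset\gz$. The form $B$ is nondegenerate on $\gz$, since it is definite on the cocharacter lattice, and $B(\g',\gz)=0$.

Let $W=V\oplus V^*$, and define the moment map $\mu:W\to\tilde\g^*$ by $\mu^\xi(v,v')=-v'(\xi v)$. We regard a vector field on $V$ as a function on $W$ which is linear along $V^*$. A \emph{semi-invariant} always means an eigenvector for $G$.

\begin{lemma}\label{free}
There is a nonzero semi-invariant $f\in\C[V]$ such that $G$ acts freely on $V_f=\{f\neq0\}$. For $K=G$ or $G'$, the map $V_f\to V_f/K$ is a principal bundle with affine base, and at each $v\in V_f$ the following hold.
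\begin{enumerate}
\item[(a)] The differentials of elements of $\C[V_f]^K$ span the annihilator of $T_v(Kv)$.
\item[(b)] The $K$-invariant vector fields on $V_f$ span $T_vV$.
\item[(c)] Each character of $G$ belongs to a semi-invariant in $\C[V_f]$ which is nonzero at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{PV}, some $G$-stable dense open set $U$ on which $G$ acts freely has a geometric quotient $U\to X$. Shrink $X$ so that it is smooth and affine and the quotient map is smooth. Then $G\times U\to U\times_XU$ is a bijection of smooth varieties, hence an isomorphism. So $U\to X$ is a principal bundle and $U$ is affine. Its complement is therefore the zero set of a polynomial $f$, which is a semi-invariant because $G$ is connected.

Luna's slice theorem \cite{PV} shows that $V_f\to V_f/G'$ is a principal bundle as well, and (a) follows. The orbit $Kv\cong K$ is closed in $V_f$ and $K$ is reductive. Hence any equivariant map from $Kv$ to a finite-dimensional $K$-module extends equivariantly to $V_f$. This gives (b) and (c).
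\end{proof}

We fix such an $f$. It is $G'$-invariant, so $\C[V_f]^{G'}=\C[V]^{G'}[f^{-1}]$.

Choose a basis of $V$ which is orthonormal for a Hermitian product invariant under a maximal compact subgroup of $G$. For $p\in\C[V]$, let $p^*\in\C[V^*]$ be obtained by conjugating the coefficients and replacing the coordinates by the dual coordinates. If $p$ is a semi-invariant, then $p^*$ is a semi-invariant with the inverse character, as one sees on the compact subgroup. The next lemma uses the minimal vectors of Kempf and Ness \cite{KN}.

\begin{lemma}\label{point}
There is a point $w=(v,v')\in W$ such that $f(v)f^*(v')\neq0$ and $\mu^\xi(w)=0$ for all $\xi\in\g'$.
\end{lemma}

\begin{proof}
Take $v$ of minimal length in a nonempty level set $\{f=c\}$ with $c\neq0$. This set is closed and $G'$-stable, so $v$ is orthogonal to $\g'v$. Let $v'$ have the complex conjugate coordinates. Then $v'(\g'v)=0$ and $f^*(v')=\overline{f(v)}$.
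\end{proof}

We also fix $w$. The following fact is well known, and sharper bounds can be found in \cite{PV}. It is needed only to describe the scope of Theorem \ref{main}.

\begin{lemma}\label{large}
If $\g$ is simple of dimension $d$, $V^{\g}=0$ and $\dim V>2d^3$, then $G$ acts generically freely.
\end{lemma}

\begin{proof}
Let $g\in G$ be noncentral, with conjugacy class $\Gamma$. The closures of the powers of $\Gamma\Gamma^{-1}$ are irreducible, and they increase until they reach a nontrivial connected normal subgroup. Thus $(\Gamma\Gamma^{-1})^d$ is dense in $G$, and $\rk(h-1)\leq2d\rk(g-1)$ for all $h\in G$. The exponentials of the root vectors in a Chevalley basis have no common nonzero fixed vector, so $\dim V\leq2d^2\rk(g-1)$. Hence $V^g$ has codimension greater than $d$, and $GV^g$ is not dense. The last conclusion also holds for central $g\neq1$.

A nontrivial stabilizer contains a nontrivial element which is unipotent or of finite order. Such elements form countably many conjugacy classes. So the constructible set of vectors with nontrivial stabilizer lies in a countable union of proper subvarieties, and it is not dense.
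\end{proof}

\section{Vertex algebras}

We write $a(z)=\sum_ka(k)z^{-k-1}$ for the field of a state $a$. For a vertex algebra $\cV$, let $C_2(\cV)$ be the span of the states $a(k)b$ with $k\leq-2$. The product $a(-1)b$ makes $R_\cV=\cV/C_2(\cV)$ a commutative algebra. Suppose that $\cV$ is graded by $\frac12\mathbb Z_{\geq0}$ with $\cV_0=\C1$. Then $\cV$ is strongly finitely generated if and only if $R_\cV$ is finitely generated \cite{Li}.

\subsection{The $\beta\gamma$-system as a polynomial ring}
The algebra $\cS=\cS(V)$ has generators $\beta_i,\gamma_i$ for $1\leq i\leq n$. The only nontrivial commutators of their modes are $[\beta_i(k),\gamma_j(l)]=\delta_{ij}\delta_{k+l,-1}$. We identify $\gamma_i$ and $\beta_i$ with the coordinates on $V$ and $V^*$ respectively, so that they span $W^*$.

As a vector space, $\cS$ is the polynomial ring in the variables $\gamma_i(-k-1)$ and $\beta_i(-k-1)$ for $k\geq0$. The remaining modes act by
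$$\beta_i(k)=\frac{\partial}{\partial\gamma_i(-k-1)},\qquad\gamma_i(k)=-\frac{\partial}{\partial\beta_i(-k-1)}\qquad(k\geq0).$$
For $u\in W^*$, regard $u(-k-1)$ as the coefficient of $t^k$ in the value of $u$ on an arc. This identifies $\cS$ with the ring $\C[J_\infty W]$ of functions on the arc space. We write $J_m$ for $m$-jets. In particular, $\C[W]$ and $\C[J_\infty V]$ are subspaces of $\cS$.

The field of a polynomial $a$ is the corresponding normally ordered polynomial in the generating fields and their derivatives. Hence, if $a$ has degree $d$, every mode $a(k)$ is a differential operator of order at most $d$ on $\cS$. Write $\gr a$ for the component of top degree. Then $\gr(a(-1)b)=(\gr a)(\gr b)$.

We use the Virasoro element $L=\frac12\sum_i(:\!\beta_i\partial\gamma_i\!:-:\!\partial\beta_i\,\gamma_i\!:)$, for which the generators have weight $\frac12$. The weight spaces $\cS_\Delta$ are finite-dimensional, and $\cS_0=\C1$. Let $[a]\in\C[W]$ be the restriction of $a$ to constant arcs. This is the projection $\cS\to R_\cS=\C[W]$. If $a\in\cS_\Delta$ and $[a]\neq0$, then $\gr a=[a]$.

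The subalgebra $\Theta$ is generated by the states $\theta^\xi=\mu^\xi\in\C[W]\subset\cS$ for $\xi\in\g$. We use the same notation for $\xi\in\tilde\g$. These states are primary of weight one, and their zero modes give the natural action of $\tilde\g$ on $\cS$. Their nonnegative modes preserve $\C[J_\infty V]$ and give the natural action of $\tilde\g[t]$ there.

\subsection{The invariant bilinear form}
The contragredient module of $\cS$ \cite{FHL} has the same graded dimension as $\cS$, and it contains a vector killed by all annihilation operators. It is therefore isomorphic to $\cS$. This gives a nondegenerate $G$-invariant bilinear form with $\langle1,1\rangle=1$, for which distinct weight spaces are orthogonal. If adjoints are defined by $\langle Qa,b\rangle=\langle a,Q^\dagger b\rangle$, then
\begin{equation}\label{adj}
a(k)^\dagger=e^{\pi i\Delta}\sum_{j\geq0}\frac1{j!}(L_1^ja)(2\Delta-2-k-j),\qquad a\in\cS_\Delta.
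\end{equation}
In particular $\theta^\xi(k)^\dagger=-\theta^\xi(-k)$ and $L_1^\dagger=\partial$. Since $a(-1)^\dagger$ lowers weight by $\Delta$, we also have
\begin{equation}\label{vac}
a(-1)^\dagger s=\langle a,s\rangle1\qquad\text{for }a\in\cS_\Delta,\quad s\in\textstyle\bigoplus_{\Delta'\leq\Delta}\cS_{\Delta'}.
\end{equation}

\begin{lemma}\label{form}
A graded, $L_1$-stable vertex subalgebra $\cV\subset\cS$ is simple if and only if the form is nondegenerate on $\cV$.
\end{lemma}

\begin{proof}
By \eqref{adj} and induction on weight, the modes of $\cV$ and their adjoints span the same space of operators. The radical of the form on $\cV$ is stable under these operators and under $\partial$, so it is a proper ideal. If the radical is zero, then \eqref{vac} shows that each nonzero ideal contains $1$.
\end{proof}

\subsection{Three invariant subalgebras}
We will work with
$$\cA=\cS^{\g'[t]},\qquad\cB=\cA^G,\qquad\cC=\cS^{\tilde\g[t]},$$
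so that $\cC\subset\cB\subset\cA$. All three are graded and $L_1$-stable.

For a subspace $\mathfrak c\subset\gz$, let $\cH(\mathfrak c)$ be the subalgebra generated by the $\theta^\zeta$ with $\zeta\in\mathfrak c$. Its commutant in $\cH(\gz)$ is $\cH(\mathfrak c^\perp)$, where $\perp$ is taken inside $\gz$. The nondegenerate Heisenberg algebra $\cH(\gz)\subset\cB$ acts on $\cB$ with trivial zero modes, and the weights of $\cB$ are bounded below. So $\cB$ is a sum of vacuum Fock modules. Moreover $\cS^\g=\cS^G$ by the definition of $G$, so $\cS^{\Theta_+}\subset\cB$. Consequently
\begin{equation}\label{split}
\cB=\cC\otimes\cH(\gz),\qquad\cS^{\Theta_+}=\cC\otimes\cH(\ga^\perp).
\end{equation}
In both cases the bilinear form is the product of the forms on the factors.

\section{Quantum corrections}

We will not need to decide which classical invariants lift to $\cA$. It is enough to lift them after multiplication by a power of $f$. Let $P=[\cA]$, a graded $G$-stable subalgebra of $\C[W]^{G'}$. It is spanned by homogeneous semi-invariants. Any such element $p$ has a weight-homogeneous lift $\hat p\in\cA$ with the same character, and $\gr\hat p=p$. Also $[\cB]=P^G$.

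\begin{lemma}\label{lift}
The subspaces $\C[V]^{G'}$ and $\C[V^*]^{G'}$ of $\cS$ lie in $\cA$. If $D$ is a $G'$-invariant vector field on $V_f$, then $f^ND\in P$ for large $N$.
\end{lemma}

\begin{proof}
Consider the grading of $\cS$ in which $\gamma_i$ has weight $0$ and $\beta_i$ has weight $1$. For $\xi\in\tilde\g$, the mode $\theta^\xi(k)$ lowers this weight by $k$, so it kills $\C[V]$ when $k\geq1$. By symmetry it also kills $\C[V^*]$. This proves the first statement.

For the second, we may assume that $D$ is polynomial. As a state, $D$ has weight $1$ in this grading. So for $\xi\in\g'$ it is killed by $\theta^\xi(0)$ and by $\theta^\xi(k)$ for $k\geq2$, and $c(\xi)=\theta^\xi(1)D$ is a $G'$-equivariant map $\g'\to\C[V]$.

Identify a polynomial one-form $\omega=\sum\omega_i\,d\gamma_i$ with the state $\sum\omega_i\gamma_i(-2)$, also of weight $1$. Then $\theta^\xi(1)\omega$ is the contraction of $\omega$ with the vector field of $\xi$. The contraction map $\Omega^1(V_f)\to\operatorname{Hom}(\g',\C[V_f])$ is surjective because the action is free, and it stays surjective on $G'$-invariants. Hence for large $N$ there is an invariant polynomial $\omega$ with $\theta^\xi(1)\omega=f^Nc(\xi)$. Since $f\in\cA$, the operator $f(-1)$ commutes with each $\theta^\xi(k)$. Therefore $f(-1)^ND-\omega$ lies in $\cA$, and its image in $P$ is $f^ND$.
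\end{proof}

Let $U\subset W^*$ be the annihilator of $\g'w$, and let $r=\dim U=2n-\dim\g'$.

\begin{lemma}\label{fields}
There are weight-homogeneous $b_1,\dots,b_r\in\cB$ and homogeneous $p_j,q_j\in\C[W]$ such that $\gr b_j=q_j\,\partial p_j$, $q_j(w)=1$, and the differentials $u_j=d_wp_j$ form a basis of $U$.
\end{lemma}

\begin{proof}
Differentials at $w$ of elements of $P$ lie in $U$. By Lemmas \ref{free} and \ref{lift}, the elements of $\C[V]^{G'}$ give $n-\dim\g'$ independent differentials involving only the $\gamma_i$. The elements $f^ND$ give $n$ further differentials whose $\beta$-components are independent. So we can choose homogeneous semi-invariants $p_j\in P$ whose differentials form a basis of $U$.

Choose a semi-invariant $h\in\C[V_f]$ with $h(v)\neq0$, whose character is inverse to that of $p_j$. For large $N$, the product $(f^Nh)(f^*)^N$ lies in $P$, has the character of $h$, and is nonzero at $w$. Let $q_j$ be a suitably scaled homogeneous component of this product, and put $b_j=\hat q_j(-1)\partial\hat p_j$.
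\end{proof}

The next lemma will be used for the double commutant. It takes over the role played in \cite{L1} by the quantum corrections of the powers of the $\mathfrak{gl}_1$ current.

\begin{lemma}\label{trdeg}
The algebra $[\cC]\subset\C[W]^G$ has transcendence degree at least $2n-\dim G$.
\end{lemma}

\begin{proof}
Let $h$ be a $G$-invariant function or vector field on $V_f$. Then $ff^*$ and $(ff^*)^Nh$ lie in $P^G=[\cB]$ for large $N$. By Lemma \ref{free}, $[\cB]$ has transcendence degree at least $2n-\dim G$. It thus suffices to show that any derivation $\delta$ of $\C(W)$ which kills $[\cC]$ also kills $[\cB]$.

Let $\zeta_i$ be a $B$-orthonormal basis of $\gz$, and put $h_i=\theta^{\zeta_i}$. We claim that
\begin{equation}\label{chain}
\delta[b]=\sum_i[h_i(1)b]\,\delta[h_i],\qquad b\in\cB.
\end{equation}
By \eqref{split}, we may take $b=h_{i_1}(-k_1)\cdots h_{i_s}(-k_s)c$ with $c\in\cC$ and all $k_j\geq1$. If some $k_j\geq2$, both sides vanish. Otherwise \eqref{chain} is the Leibniz rule.

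Now let $p\in\C[V]$ be a nonzero semi-invariant, with $h_i(0)p=\lambda_ip$. The state $b=p(-2)p^*$ lies in $\cB$, and $[b]=0$. The positive modes of $h_i$ kill $p$ and $p^*$, so $h_i(1)b=\lambda_i\,p(-1)p^*$. Then \eqref{chain} reads
$$0=pp^*\sum_i\lambda_i\,\delta[h_i].$$
By Lemma \ref{free}(c), the vectors $(\lambda_i)$ obtained in this way span $\gz^*$. Hence $\delta[h_i]=0$ for all $i$, and \eqref{chain} gives $\delta[\cB]=0$.
\end{proof}

\section{Differential operators in infinitely many variables}

Let $F=\C[y_1,y_2,\dots]$ and $\partial_j=\partial/\partial y_j$. A linear map between $F$-modules has \emph{order at most $d$} if all its $(d+1)$-fold commutators with elements of $F$ vanish. Let $\cD_F$ be the ring of operators of finite order on $F$. Each of them has a unique expression $\sum_{|\alpha|\leq d}c_\alpha\partial^\alpha$ with $c_\alpha\in F$, where the sum may be infinite.

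The ring $\cD_F((\ep))$ acts on $F((\ep))$. It is not Noetherian, but we have the following substitute. The middle step of the proof is a form of Kashiwara's lemma on $\cD$-modules.

\begin{lemma}\label{acc}
Fix $N$. For each $j>N$, let $E_j=\partial_j+\sum_{k\geq1}\ep^kE_{j,k}\in\cD_F[[\ep]]$. Assume that for each $k$,
\begin{enumerate}
\item[(a)] the order of $E_{j,k}$ is bounded independently of $j$;
\item[(b)] each $\phi\in F$ is killed by $E_{j,k}$ for all but finitely many $j$.
\end{enumerate}
Let $X_1\supset X_2\supset\cdots$ be subsets of $F((\ep))$ which are killed by every $E_j$. Then the annihilators $J_s\subset\cD_F[[\ep]]$ of the $X_s$ are eventually constant.
\end{lemma}

\begin{proof}
Let $\bar J_s\subset\cD_F$ be the reduction of the left ideal $J_s$ modulo $\ep$. Let $I\subset\cD_F$ be the left ideal of operators which kill $\C[y_1,\dots,y_N]$. Any $Q\in I$ can be written $\sum_{j>N}Q_j\partial_j$, with the orders of the $Q_j$ bounded. By (a) and (b), the sum $\sum_{j>N}Q_jE_j$ defines an element of $\cD_F[[\ep]]$. It kills $X_s$ and reduces to $Q$. Hence $I\subset\bar J_s$.

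Let $\cD_N$ be the Weyl algebra in $y_1,\dots,y_N$. Then
$$\cD_F/I\cong\C[y_j:j>N]\otimes\cD_N.$$
For $j>N$, left multiplication by $y_j$ and $\partial_j$ is the usual action on the first factor. That factor is a simple module for these operators, with only scalar endomorphisms. So $\bar J_s/I=\C[y_j:j>N]\otimes I_s$ for a left ideal $I_s$ of $\cD_N$. As $\cD_N$ is Noetherian, the $\bar J_s$ are eventually constant.

Suppose that $\bar J_s=\bar J_{s+1}$, and let $Q\in J_{s+1}$. Then $Q=Q^{(0)}+\ep Q'$ with $Q^{(0)}\in J_s$, and $Q'$ again kills $X_{s+1}$. Repeating this gives $Q=\sum_k\ep^kQ^{(k)}$ with all $Q^{(k)}\in J_s$. Hence $Q\in J_s$.
\end{proof}

\section{Strong finite generation of $\cS(V)^{\Theta_+}$}

\subsection{The dual of $\cB$}
Let $\gn=t^{-1}\g'[t^{-1}]$. For $x=\xi t^{-k}\in\gn$, write $\theta_x=\theta^\xi(-k)$. These operators commute with the modes of $\cA$, so
$$M=(\cS/\gn\cS)^G$$
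is a $\cB$-module. The orthogonal space of $\gn\cS$ is $\cS^{t\g'[t]}$. Taking $G$-invariants, we find that the bilinear form induces a pairing $\cB\times M\to\C$ which is perfect in each weight.

\begin{lemma}\label{socle}
Every nonzero $\cB$-submodule of $M$ contains the class of $1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the highest weight occurring in a nonzero $m\in M$. Choose $a\in\cB_\Delta$ with $\langle a,m\rangle=1$. By \eqref{adj}, $a(-1)^\dagger$ is a finite combination of modes of $\cB$. By \eqref{vac}, it sends $m$ to the class of $1$.
\end{proof}

\begin{lemma}\label{poles}
Let $\Phi\subset M$ be the orthogonal space of $C_2(\cB)$. Then $a(m)\Phi=0$ for all $a\in\cB_\Delta$ and $m\geq2\Delta$.
\end{lemma}

\begin{proof}
Put $k=2\Delta-2-m\leq-2$. Then $a(k)\cB\subset C_2(\cB)$, so $a(k)^\dagger\Phi=0$. In \eqref{adj}, the term with index $j\geq1$ is a multiple of $(L_1^ja)(m-j)$. Since $m-j\geq2(\Delta-j)$, it kills $\Phi$ by induction on weight. So the term with $j=0$ kills $\Phi$ as well.
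\end{proof}

\subsection{Expansion around $\ep^{-1}w$}
Let $\sigma$ be the $\C[\ep^{\pm1}]$-linear automorphism of the polynomial ring $\cS[\ep^{\pm1}]$ given by
$$u(-1)\mapsto u(-1)+\ep^{-1}u(w),\qquad u(-k)\mapsto u(-k)\quad(k\geq2)$$
for $u\in W^*$. It fixes $1$ and conjugates $u(z)$ to $u(z)+\ep^{-1}u(w)$, so it is also a vertex algebra automorphism. For $\xi\in\g'$, put $\ell^\xi=d_w\mu^\xi\in W^*$. Since $\mu^\xi(w)=0$, we have
\begin{equation}\label{shifttheta}
\ep\,\sigma(\theta^\xi)=\ell^\xi+\ep\,\theta^\xi.
\end{equation}

Let $d_j$ be the degree of the state $b_j$ of Lemma \ref{fields}. Since $b_j$ is weight-homogeneous, it differs from $q_j\partial p_j$ by terms of degree at most $d_j-2$. Therefore
\begin{equation}\label{shiftb}
\ep^{d_j-1}\sigma(b_j)\in\partial u_j+\ep\,\cS[\ep].
\end{equation}

The $\beta$-component of $\ell^\xi$ is $-\xi v$, which is nonzero for $\xi\neq0$. So the $\ell^\xi$ form a subspace $\Lambda\subset W^*$ of dimension $\dim\g'$, and $\Lambda$ has a complement $Y$ containing all the $\gamma_i$. For the symplectic form $u(0)u'$ on $W^*$, we have $\ell^\xi(0)u=-u(\xi w)$. Hence $U$ is the orthogonal space of $\Lambda$, and it pairs perfectly with $Y$. Choose a basis $y_1,\dots,y_r$ of $Y$ with $u_i(0)y_j=\delta_{ij}$, and set
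$$F=\C[\,y_j(-m):1\leq j\leq r,\ m\geq1\,]\subset\cS.$$
For $m\geq1$, the mode $(\partial u_j)(m)=-m\,u_j(m-1)$ acts on $F$ as $-m\,\partial/\partial y_j(-m)$.

For $x=\xi t^{-k}\in\gn$, write $\ell_x=\ell^\xi(-k)$. Then $\cS$ is the polynomial ring over $F$ in the variables $\ell_x$, as $x$ runs over a basis of $\gn$. By \eqref{shifttheta}, the operators $T_x=\ep\,\sigma\theta_x\sigma^{-1}$ satisfy
\begin{equation}\label{T}
T_x=\ell_x+\ep\,\theta_x,\qquad[T_x,T_{x'}]=\ep\,T_{[x,x']}.
\end{equation}

\begin{lemma}\label{proj}
There is a projection $\Pi=\sum_{k\geq0}\ep^k\Pi_k$ of $\cS[[\ep]]$ onto $F[[\ep]]$ whose kernel is the $\ep$-adic closure of $\sum_xT_x\cS[[\ep]]$. The map $\Pi_k:\cS\to F$ has order at most $2k$ as a map between $F$-modules.
\end{lemma}

\begin{proof}
Order a basis of $\gn$, and let $\ell^\alpha$ and $T^\alpha$ be the corresponding ordered monomials. Define a continuous $\C[[\ep]]$-linear endomorphism $\Psi$ of $\cS[[\ep]]$ by $\Psi(\ell^\alpha\phi)=T^\alpha\phi$ for $\phi\in F$. It is the identity modulo $\ep$, so it is invertible. Let $\Pi_0:\cS\to F$ set each $\ell_x$ to zero, and let $\Pi=\Pi_0\Psi^{-1}$.

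Then $\Pi$ is the identity on $F[[\ep]]$, and its kernel is the closed $\C[[\ep]]$-span of the $T^\alpha\phi$ with $\alpha\neq0$. By \eqref{T}, each $T_xT^\alpha$ is a $\C[\ep]$-linear combination of nonempty ordered monomials. This gives the stated kernel.

The map $\Pi_0$ is $F$-linear. For $k\geq1$, $\Pi_k$ vanishes on $F$, and the equation $\Pi T_x=0$ gives
$$\Pi_k(\ell_x\ell^\alpha\phi)=-\Pi_{k-1}\big(\theta_x(\ell^\alpha\phi)\big).$$
Since $\theta_x$ has order at most $2$, induction shows that $\Pi_k$ has order at most $2k$ on every summand of $\cS=\bigoplus_\alpha\ell^\alpha F$.
\end{proof}

Extend $\Pi$ to $\cS((\ep))$, and define
$$\iota=\Pi\sigma:\cS\to F((\ep)).$$
Since $\sigma\theta_x=\ep^{-1}T_x\sigma$, this map kills $\gn\cS$, and so it is defined on $M$. On $\C[J_\infty V]\subset F$ it coincides with the injective map $\sigma$. We record for later use that
\begin{equation}\label{meet}
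\C[J_\infty V]\cap\gn\cS=0.
\end{equation}

Let $Q$ be a finite linear combination of modes of $\cB$, and let $\tilde Q$ be the restriction of $\Pi\sigma Q\sigma^{-1}$ to $F((\ep))$. We have $\sigma a(m)\sigma^{-1}=\sigma(a)(m)$, and $\sigma(a)$ is a Laurent polynomial in $\ep$. So Lemma \ref{proj} shows that $\tilde Q\in\cD_F((\ep))$.

\begin{lemma}\label{embed}
We have $\iota Q=\tilde Q\iota$, and $\iota$ is injective on $M$.
\end{lemma}

\begin{proof}
The operator $\sigma Q\sigma^{-1}$ is continuous and commutes with the $T_x$, so it preserves $\ker\Pi$. This proves the first statement. It follows that the kernel of $\iota$ on $M$ is a $\cB$-submodule. Since $\iota(1)=1$, the kernel is zero by Lemma \ref{socle}.
\end{proof}

\subsection{The chain condition}

\begin{theorem}\label{sfg}
The vertex algebras $\cB$, $\cC$ and $\cS(V)^{\Theta_+}$ are strongly finitely generated.
\end{theorem}

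\begin{proof}
Choose $m_0\geq1$ which is at least twice the weight of each $b_j$. For $1\leq j\leq r$ and $m\geq m_0$, put
$$E_{(j,m)}=-\frac{\ep^{d_j-1}}m\,\widetilde{b_j(m)}.$$
By \eqref{shiftb}, this operator lies in $\cD_F[[\ep]]$ and reduces to $\partial/\partial y_j(-m)$ modulo $\ep$. These operators account for all but finitely many variables of $F$. By Lemmas \ref{poles} and \ref{embed}, they kill $\iota(\Phi)$.

The coefficient of $\ep^k$ in $E_{(j,m)}$ is a finite linear combination of operators $\Pi_ia(m)$. Here $i\leq k$, and $a$ runs over the coefficients of the $\sigma(b_j)$, a finite set of states independent of $m$. So its order is bounded independently of $(j,m)$. It kills any given $\phi\in F$ for large $m$, because $a(m)\phi=0$ for large $m$. Thus the hypotheses of Lemma \ref{acc} hold.

Take an ascending chain of graded ideals of $R_\cB$, and let $I_1\subset I_2\subset\cdots$ be their preimages in $\cB$. Let $\Phi_s\subset\Phi$ be the orthogonal space of $I_s$ in $M$. By Lemma \ref{acc}, for large $s$ the sets $\iota(\Phi_s)$ and $\iota(\Phi_{s+1})$ have the same annihilator in $\cD_F[[\ep]]$, and hence in $\cD_F((\ep))$.

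For such $s$, let $a\in I_{s+1}$ be homogeneous, and put $Q=a(-1)^\dagger$. Since $a(-1)\cB\subset I_{s+1}$, we have $Q\Phi_{s+1}=0$. So $\tilde Q$ kills $\iota(\Phi_{s+1})$, and therefore also $\iota(\Phi_s)$. Lemma \ref{embed} now gives $Q\Phi_s=0$, whence
$$\langle a,\Phi_s\rangle=\langle1,Q\Phi_s\rangle=0.$$
The pairing is perfect on finite-dimensional weight spaces, so $a\in I_s$.

Thus $R_\cB$ satisfies the ascending chain condition on graded ideals. Its ideal of elements of positive weight has finitely many homogeneous generators, and these generate $R_\cB$ as an algebra by induction on weight. By \eqref{split}, $R_\cC$ is a quotient of $R_\cB=R_\cC\otimes R_{\cH(\gz)}$. So $\cB$ and $\cC$ are strongly finitely generated, and so is $\cC\otimes\cH(\ga^\perp)$.
\end{proof}

This proves Theorem \ref{main}(1). It has a consequence for the map $\pi:\cS(V)^{\Theta_+}\to\cD(V)^G$ of \cite{L1}, which is the restriction of the Zhu map of $\cS(V)$. For this statement we give $\gamma_i$ weight $0$ and $\beta_i$ weight $1$.

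\begin{corollary}
The Zhu algebra of $\cS(V)^{\Theta_+}$ and the algebra $\operatorname{Im}(\pi)$ are finitely generated and Noetherian.
\end{corollary}

\begin{proof}
The associated graded ring of the Zhu algebra is a quotient of the $C_2$-algebra (see \cite{ALY}), and $\operatorname{Im}(\pi)$ is a quotient of the Zhu algebra.
\end{proof}

\section{The double commutant}

Let $\tilde\Theta$ and $\Theta'$ be the subalgebras generated by the $\theta^\xi$ for $\xi\in\tilde\g$ and $\xi\in\g'$, respectively. Consider
$$J_m\mu:J_mV_f\times J_mV^*\to J_m\tilde\g^*.$$
Since $G$ acts freely on $V_f$, this map is linear and surjective in the second argument for each value of the first. Hence it is a submersion, and it has a linear section over any fixed point of $J_mV_f$. Its fibers are affine bundles over $J_mV_f$. They are connected, of dimension $(m+1)(2n-\dim G)$.

Let $\mu^\xi_k\in\C[J_\infty W]$ be the coefficient of $t^k$ in the value of $\mu^\xi$ on an arc. Then
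\begin{equation}\label{symbol}
\gr\big(\theta^{\xi_1}(-k_1-1)\cdots\theta^{\xi_s}(-k_s-1)1\big)=\mu^{\xi_1}_{k_1}\cdots\mu^{\xi_s}_{k_s}.
\end{equation}
As $\xi$ runs over a basis of $\tilde\g$, the $\mu^\xi_k$ are algebraically independent, since $J_m\mu$ is surjective. By the Poincar\'e--Birkhoff--Witt theorem, $\Theta\cong\cO(\g,B)$ and $\tilde\Theta=\Theta'\otimes\cH(\gz)$. The next theorem completes the proof of Theorem \ref{main}(2).

\begin{theorem}
We have $\Com(\cC,\cS)=\tilde\Theta$ and $\Com(\cS^{\Theta_+},\cS)=\Theta$.
\end{theorem}

\begin{proof}
Let $a\in\Com(\cC,\cS)$ have degree $e$, and choose $m$ with $\gr a\in\C[J_mW]$. Let $c\in\cC$ be weight-homogeneous, with $p=[c]$ nonzero of degree $d$. For $k\geq0$, every term of $c(k)$ contains an annihilation operator. So the component of $c(k)a$ of degree $d+e-2$ comes from the terms of $p(k)$ with exactly one annihilation operator. It is the derivative of $\gr a$ along the vector field
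$$x(t)\mapsto t^kX_p(x(t))$$
on $J_mW$, where $X_p$ is the Hamiltonian vector field of $p$. Since $c(k)a=0$, all these vector fields kill $\gr a$.

They are tangent to the fibers of $J_m\mu$, because $p$ is $G$-invariant. By Lemma \ref{trdeg}, at a general jet they span a space of dimension at least $(m+1)(2n-\dim G)$. This is the whole tangent space of the fiber. By continuity, $\gr a$ is constant along every fiber in $J_mV_f\times J_mV^*$. Composing with a linear section, we see that $\gr a$ is a polynomial in the $\mu^\xi_k$, necessarily homogeneous.

By \eqref{symbol}, there is an element of $\tilde\Theta$ with the same top component as $a$. Subtracting it and using induction on $e$ gives $a\in\tilde\Theta$. The reverse inclusion is clear.

Finally, \eqref{split} gives
\[\Com(\cS^{\Theta_+},\cS)=\Com\big(\cH(\ga^\perp),\Theta'\otimes\cH(\gz)\big)=\Theta'\otimes\cH(\ga)=\Theta.\qedhere\]
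\end{proof}

\section{Simplicity and the dual level}

Let $\hat\g'$ be the affine algebra of $\g'$ at level $B$. For a $\hat\g'$-module $N$, define
$$K(N)=N^{\g'[t]}\cap\gn N.$$
This is functorial in $N$. We first express simplicity in terms of $K(\cS)$, and then replace $V$ by the group $G'$.

\begin{lemma}\label{red1}
$\cC$ is simple if and only if $K(\cS)=0$.
\end{lemma}

\begin{proof}
The pairing of $\cB$ with $M$ is perfect, so the radical of the form on $\cB$ is $\cB\cap\gn\cS=K(\cS)^G$. By Lemma \ref{form} and \eqref{split}, $\cC$ is simple if and only if this space is zero.

Suppose that $K(\cS)\neq0$. It is an $\cA$-module on which the torus $G/G'$ acts, so it contains a nonzero semi-invariant $a$. As in the proof of Lemma \ref{fields}, $\cA$ contains a nonzero semi-invariant $\hat q$ with the inverse character. Then $\hat q(-1)a\in K(\cS)^G$, and this element is nonzero because its top component is $(\gr\hat q)(\gr a)$.
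\end{proof}

\subsection{Reduction to the group}
For a $\g'[t]$-module $E$, let $\Ind E=\mathfrak U(\gn)\otimes E$ be the induced $\hat\g'$-module.

\begin{lemma}\label{red2}
$K(\cS)=0$ if and only if $K(\Ind\C[J_\infty V])=0$.
\end{lemma}

\begin{proof}
Filter $\cS$ by degree in the variables $\beta_i(-k-1)$ alone. On leading terms, $\theta^\xi(-k-1)$ acts as multiplication by $\mu^\xi_k$, and $f(-1)$ acts as multiplication by $f$. In particular $f(-1)$ is injective. For $\xi$ in a basis of $\g'$, the $\mu^\xi_k$ are linear in the $\beta$-variables and linearly independent over $\C[J_\infty V]$. So the natural map $\Ind\C[J_\infty V]\to\cS$ is injective. Call its image $N$. Clearly $K(N)\subset K(\cS)$.

Consider the operators $p(k)$ for $p\in\C[V]^{G'}$ and $k\geq0$. They commute with $\hat\g'$ and with $f(-1)$, they kill $N$, and they strictly lower the $\beta$-degree. Also $f(-1)N\subset N$. We claim that if $a\in\cS$ is killed by all these $p(k)$, then $f(-1)^la\in N$ for some $l$.

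Indeed, the leading term of $a$ is a function on some $J_mW$ which is killed by the vector fields
$$(x(t),x'(t))\mapsto\big(0,\,t^kdp(x(t))\big).$$
By Lemma \ref{free}(a), these span the kernel of the surjective map of vector bundles
$$J_mV_f\times J_mV^*\to J_mV_f\times J_m(\g')^*$$
given by the moment map of $G'$. So the leading term is a homogeneous polynomial in the $\mu^\xi_k$, $\xi\in\g'$, with coefficients in $\C[J_mV][f^{-1}]$. After applying a power of $f(-1)$ to $a$, we can therefore lower its $\beta$-degree by subtracting an element of $N$. The claim follows by induction.

Now suppose that $K(\cS)\neq0$, and take a nonzero $a\in K(\cS)$ of least $\beta$-degree. The $p(k)$ preserve $K(\cS)$, so they kill $a$. By the claim, some $a'=f(-1)^la$ is a nonzero element of $N\cap K(\cS)$. Since $N=\C[J_\infty V]\oplus\gn N$, \eqref{meet} gives $N\cap\gn\cS=\gn N$. Hence $a'\in K(N)$.
\end{proof}

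Let $\g'[t]$ act on $\C[J_\infty G']$ by left translation, and put $\cD^{ch}=\Ind\C[J_\infty G']$.

\begin{lemma}\label{red3}
$K(\Ind\C[J_\infty V])=0$ if and only if $K(\cD^{ch})=0$.
\end{lemma}

\begin{proof}
If a family of $\g'[t]$-module maps $E\to E'$ has zero common kernel, then so does the induced family $\Ind E\to\Ind E'$. In that case $K(\Ind E)\neq0$ implies $K(\Ind E')\neq0$. The orbit maps $J_\infty G'\to J_\infty V$ provide such a family from $\C[J_\infty V]$ to $\C[J_\infty G']$. This proves one implication.

Conversely, a nonzero element of $K(\cD^{ch})$ lies in $K(\Ind E)$ for some $m$ and some finite-dimensional $J_mG'$-submodule $E\subset\C[J_mG']$. The map $J_mV_f\to J_m(V_f/G')$ is a principal $J_mG'$-bundle. Equivariant maps $E\to\C[J_mV_f]$ are the sections of the associated vector bundle with fiber $E^*$. The base is affine, so the sections generate this bundle, and these maps have zero common kernel. Multiplying each by a power of $f$, we obtain such a family from $E$ to $\C[J_\infty V]$.
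\end{proof}

\subsection{Chiral differential operators on $G'$}
The module $\cD^{ch}$ is the algebra of chiral differential operators on $G'$. It is graded by nonnegative integers, with $\C[G']$ in weight zero. Let $B^*=-B-\kappa$, where $\kappa$ is the Killing form of $\g'$. We use two published results.

\begin{enumerate}
\item[(A)] (Arkhipov--Gaitsgory \cite{AG}, Gorbounov--Malikov--Schechtman \cite{GMS}.) The space $\cD^{ch}$ carries a second graded action of the affine algebra of $\g'$, at level $B^*$. It commutes with the first action and extends the action of $\g'[t]$ on $\C[J_\infty G']$ by right translation. Under the second action, the space of $\g'[t]$-invariants of the first action is the vacuum module $\cO(\g',B^*)$ generated by $1$.
\item[(B)] (Gorelik--Kac \cite{GK}.) For a simple Lie algebra with lacing number $r^\vee$, the vacuum module of level $k$ is reducible if and only if $r^\vee(k+h^\vee)$ is a nonnegative rational number which is not the reciprocal of a positive integer.
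\end{enumerate}

\begin{lemma}\label{red4}
$K(\cD^{ch})=0$ if and only if $\cO(\g',B^*)$ is irreducible.
\end{lemma}

\begin{proof}
By (A), $K(\cD^{ch})$ is the kernel of the graded map
$$\cO(\g',B^*)\to\cD^{ch}/\gn\cD^{ch}=\C[J_\infty G'].$$
This is a module map for the second action, and it sends $1$ to $1$. So it is injective if the vacuum module is irreducible. Otherwise the vacuum module has a nonzero vector of positive weight which is killed by $t\g'[t]$. Its image is invariant under right translation by $t\g'[t]$, and hence lies in $\C[G']$. Having positive weight, the image is zero.
\end{proof}

\begin{lemma}\label{index}
For every simple ideal $\g_i$ we have $k_i\geq h_i^\vee$.
\end{lemma}

\begin{proof}
Let $\rho$ be the Weyl vector of $\g_i$, and $\vartheta$ its highest root. Then $\rho-s_\vartheta\rho=(h_i^\vee-1)\vartheta$ is a sum of distinct positive roots. So for any nonzero dominant integral weight $\lambda$,
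$$(\lambda,\lambda+2\rho)>(\lambda,2\rho)\geq(h_i^\vee-1)(\lambda,\vartheta)\geq h_i^\vee-1.$$
An irreducible summand $V_\lambda$ of $V$ contributes $(\lambda,\lambda+2\rho)\dim V_\lambda/\dim\g_i$ to $k_i$. The nontrivial summands have total dimension at least $\dim\g_iv=\dim\g_i$. Hence the integer $k_i$ exceeds $h_i^\vee-1$.
\end{proof}

We can now prove the last part of Theorem \ref{main}.

\begin{theorem}
$\cS(V)^{\Theta_+}$ is simple if and only if $B$ is nondegenerate on $\ga$, and every $\g_i$ is simply laced with $k_i=h_i^\vee+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{form} and \eqref{split}, $\cS^{\Theta_+}$ is simple if and only if $\cC$ is simple and $B$ is nondegenerate on $\ga^\perp$. The latter condition is equivalent to nondegeneracy on $\ga$.

By Lemmas \ref{red1}--\ref{red4}, $\cC$ is simple if and only if $\cO(\g',B^*)$ is irreducible. This module is the tensor product of the vacuum modules of the $\g_i$ at levels $k_i-2h_i^\vee$. By Lemma \ref{index}, $r_i^\vee(k_i-h_i^\vee)$ is a nonnegative integer. So by (B), the $i$th factor is irreducible exactly when $r_i^\vee(k_i-h_i^\vee)=1$.
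\end{proof}

\end{document}
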